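\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{claim}{\bf Claim}
\numberwithin{equation}{section}

\def\R{{\mathbb{R}}}
\def\T{{\mathbb{T}}}
\def\Z{{\mathbb{Z}}}
\def\M{{\mathcal{M}}}
\def\supp{\operatorname{supp}}

\begin{document}

\title[On Borel structures and the relations $E(G)$]{On Borel structures built from equivalence relations induced by Polish groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{03E15, 03C57, 12F05, 22A05}
\keywords{Borel structure, Borel dimension, algebraic closure, cocycle, Polish group}

\begin{abstract}
For a Polish group $G$, let $E(G)$ be the equivalence relation that holds of $x,y\in G^\omega$ when $x(n)y(n)^{-1}$ converges. Ding and Zheng extracted continuous homomorphisms from Borel reductions between such relations. We carry their idea over to cocycles and characters, and answer two questions on Borel structures:
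\begin{enumerate}
\item In every characteristic, there is a Borel field with no Borel embedding into an algebraically closed Borel field.
\item Each of $1,2,3,\ldots,\aleph_0,\aleph_1,2^{\aleph_0}$ is the Borel dimension of a structure in a finite language. It is consistent with a large continuum that no other value occurs.
\end{enumerate}
Thus Rabin's theorem on computable fields fails for Borel structures, while Goncharov's theorem on computable dimension holds for them. Both answers come from the rigidity of the limit map on convergent sequences in the circle group.
\end{abstract}
\maketitle

\section{Introduction}

Descriptive set theory supplies a notion of effectiveness for structures of the size of the continuum, with Borel sets in the role that computable sets play for countable structures. The subject goes back to H.~Friedman (see~\cite{St}) and was developed by Hjorth, Khoussainov, Montalb\'an and Nies~\cite{HKMN,HN,MN}. Borel quotient structures are also the setting of the rigidity program surveyed in~\cite{FGVV}. A basic task is to decide which theorems of computable algebra survive in this setting.

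Our tool comes from the theory of Borel reducibility. Ding and Zheng~\cite{DZ} attached to each Polish group $G$ an equivalence relation $E(G)$ on $G^\omega$:
$$xE(G)y\iff\lambda(x,y)=\lim_nx(n)y(n)^{-1}\mbox{ exists}.$$
They found that this relation remembers much of the group law. Here is a typical instance; see~\cite{Zh} for a later extension.

\begin{theorem}[Ding--Zheng, {\cite[Theorem 1.8]{DZ2}}]
Suppose that $G$ and $H$ are separable Lie groups with compatible two-sided invariant metrics, and that $G$ is connected. Then $E(G)$ is Borel reducible to $E(H)$ iff some continuous homomorphism $G\to H$ is locally injective.
\end{theorem}

Their idea has three parts. A Borel map must respect small perturbations of the tail of a sequence. The absence of small subgroups turns approximate identities into exact ones. Connectedness then spreads these identities over the group, and a continuous homomorphism results. We apply this idea to the limit $\lambda$ itself, for the circle group $\T$. With the axiom of choice, $\lambda$ can be divided by any positive integer as a cocycle, and the limit map extends to a homomorphism on all of $\T^\omega$. Neither can be done in a Borel way.

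A \textit{Borel presentation} of a structure represents it as a quotient of a standard Borel space so that equality and all basic relations become Borel. It is \textit{injective} if no points are identified. The \textit{Borel dimension} of a structure is the number of its Borel presentations up to Borel isomorphism. For example, the field of reals has Borel dimension $1$, and the group $(\R,+)$ has Borel dimension $2^{\aleph_0}$. The following questions come from the work of Hjorth and Nies~\cite{HN} and the survey of Montalb\'an and Nies~\cite{MN}. We know of no earlier answer to either.
\begin{enumerate}
\item[(A)] Does every Borel field have a Borel embedding into an algebraically closed Borel field?
\item[(B)] Is there a structure whose Borel dimension lies strictly between $1$ and $2^{\aleph_0}$?
\end{enumerate}

Rabin~\cite{Ra} proved that every computable field embeds computably into a computable algebraic closure. Hjorth and Nies~\cite{HN} showed that the completeness theorem fails for Borel theories, so the usual model-theoretic route to (A) is closed. We show that (A) fails even if the given field is injectively presented and the extension need not be.

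\begin{theorem}\label{field}
Let $\ell\ge2$, and let $k$ be a countable field containing a primitive $\ell$-th root of unity. The field of rational functions over $k$ in $2^{\aleph_0}$ variables has an injective Borel presentation with no Borel embedding into any Borel field in which all elements are $\ell$-th powers.

In particular, in every characteristic, some Borel field has no Borel embedding into an algebraically closed Borel field.
\end{theorem}

Goncharov~\cite{Go} constructed structures of every finite computable dimension. The answer to (B) is also positive.

\begin{theorem}\label{dimension}
Each of the cardinals $1,2,3,\ldots,\aleph_0,\aleph_1,2^{\aleph_0}$ is the Borel dimension of a structure in a finite language.
\end{theorem}

This follows from a complete list of presentations. Write $\Z[P]$ for the free abelian group on a set $P$.

\begin{theorem}\label{classification}
For every analytic subgroup $\Lambda$ of $\Z[2^\omega]$, there are a structure $\M$ in a finite language and injective Borel presentations $\M_\mu$ of $\M$, for $\mu\in\Z[2^\omega]$, such that:
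\begin{enumerate}
\item every Borel presentation of $\M$ is Borel isomorphic to some $\M_\mu$; and
\item $\M_\mu$ and $\M_\nu$ are Borel isomorphic iff $\mu-\nu\in\Lambda$.
\end{enumerate}
\end{theorem}

So Theorem~\ref{dimension} remains true if only injective presentations are counted. We also obtain the Borel counterpart of a theorem of Cholak, Goncharov, Khoussainov and Shore~\cite{CGKS}.

\begin{theorem}\label{constant}
For each cardinal $\kappa$ listed in Theorem~\ref{dimension}, some structure of Borel dimension $1$ has an expansion by one constant of Borel dimension $\kappa$.
\end{theorem}

The list in Theorem~\ref{dimension} cannot be enlarged in ZFC.

\begin{theorem}\label{gap}
Assume CH, and let $\kappa\ge\aleph_2$ satisfy $\kappa^{\aleph_0}=\kappa$. After adding $\kappa$ Cohen reals, every Borel dimension is either at most $\aleph_1$ or equal to $2^{\aleph_0}=\kappa$.
\end{theorem}

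The theorems of~\cite{DZ2} concern reductions, so we prove the required versions for cocycles and characters from the beginning. In place of the additive reductions used there, we use a category argument from Hjorth's theory of turbulence~\cite[Chapter 3]{Hj}. The conclusion resembles Popa's cocycle superrigidity~\cite{Po} in ergodic theory.

The plan of the article is the following. Section 2 fixes definitions and collects the facts that we quote. Section 3 contains the two Rigid theorems. Theorem~\ref{field} is proved in Section 4, Theorems~\ref{dimension}--\ref{constant} in Section 5, and Theorem~\ref{gap} in Section 6.

\section{Preliminaries}

General groups are written multiplicatively. The circle $\T=\R/\Z$ and the abelian groups built from it are written additively, and $\|t\|$ is the distance from $t\in\T$ to $0$. A Polish group is \textit{TSI} if it has a compatible two-sided invariant metric. The quantifier $\forall^*$ means ``for comeager many''.

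We use the following facts from~\cite{Ke}. Here $X,Y$ are Polish spaces and $Z$ is a standard Borel space.
\begin{enumerate}
\item[(F1)] A function between standard Borel spaces is Borel if its graph is analytic (14.12).
\item[(F2)] Borel homomorphisms between Polish groups are continuous (9.10).
\item[(F3)] If $B\subseteq X\times Y$ is Borel and $U\subseteq Y$ is open, then the set $\{x:\forall^*y\in U\,(x,y)\in B\}$ is Borel (16.1). For such $B$, the quantifiers $\forall^*x$ and $\forall^*y$ commute (Kuratowski--Ulam, 8.41).
\item[(F4)] If $B\subseteq X\times Z$ is analytic and all sections $B_x$ are nonempty, then $B$ contains the graph of a Borel function defined on a comeager Borel subset of $X$ (18.1, 21.6, 8.38).
\item[(F5)] If $B\subseteq X\times Y$ is Borel and all sections $B_x$ are nonmeager, then $B$ contains the graph of a Borel function defined on $X$ (18.6).
\end{enumerate}

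Languages are countable. Functions are identified with their graphs, and sorts with unary predicates.

\begin{definition}[{\cite{HN,MN}}]
A \textit{Borel presentation} of a structure $\mathcal A$ consists of a standard Borel space $Z$, a Borel equivalence relation $\approx$ on $Z$, and $\approx$-invariant Borel relations on $Z$, such that the quotient structure $Z/{\approx}$ is isomorphic to $\mathcal A$. It is \textit{injective} if $\approx$ is equality. A \textit{Borel field} is a Borel presentation of a field.

A map $\Phi:Z/{\approx}\to Z'/{\approx'}$ is \textit{Borel} if $\{(z,z'):\Phi([z])=[z']\}$ is a Borel set. The \textit{Borel dimension} of $\mathcal A$ is the number of its Borel presentations modulo Borel isomorphism.
\end{definition}

Borel maps are closed under composition, since the relevant set and its complement are both analytic. A \textit{chart} of a presentation is the composition $\rho:Z\to\mathcal A$ of the quotient map with some isomorphism onto $\mathcal A$. The preimage under a chart of an existentially definable relation is analytic.

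For a standard Borel space $P$, we code an element of $\Z[P]$ by listing its support in a fixed Borel linear order, together with its coefficients. This makes $\Z[P]$ a standard Borel group.

Let $G$ be a TSI Polish group with two-sided invariant metric $d$. Let $c(G)$ be the group of convergent sequences in $G$, and $c_0(G)$ the group of sequences converging to $1_G$. With the two-sided invariant metric
$$d_\infty(g,h)=\sup_nd(g(n),h(n)),$$
the group $c_0(G)$ is Polish. It acts continuously on $G^\omega$ by left multiplication, and all its orbits are dense. The finitely supported sequences are dense in $c_0(G)$, so $c_0(G)$ is connected whenever $G$ is.

\begin{definition}
Let $C\subseteq G^\omega$, and let $H$ be a group. A \textit{cocycle on $C$} is a map $\beta:E(G)\cap C^2\to H$ such that
$$\beta(x,y)\beta(y,z)=\beta(x,z)$$
for all $E(G)$-equivalent $x,y,z\in C$.
\end{definition}

The map $\lambda(x,y)=\lim_nx(n)y(n)^{-1}$ is a Borel cocycle on $G^\omega$.

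Finally, we need a standard consequence of a theorem of Mackey~\cite[Theorem 7.1]{Ma}. That theorem says that a standard Borel group with a nonzero invariant $\sigma$-finite measure carries a locally compact Polish group topology which generates its Borel structure.

\begin{lemma}\label{mackey}
Let $g:\T^\omega\to\T$ be a function with $g(0)=0$ such that
$$\sigma(x,y)=g(x)+g(y)-g(x+y)$$
is Borel. Then $g-b$ is a homomorphism for some Borel $b:\T^\omega\to\T$.
\end{lemma}

\begin{proof}
On $\T^\omega\times\T$, put $(x,a)\oplus(y,a')=(x+y,a+a'+\sigma(x,y))$. The bijection $(x,a)\mapsto(x,a+g(x))$ carries $\oplus$ to the usual addition. So $\oplus$ defines a standard Borel abelian group, and the product of the Haar measures is invariant by Fubini's theorem. Give this group Mackey's topology.

By (F2), $a\mapsto(0,a)$ is a topological embedding of $\T$ as a closed subgroup. Characters extend from closed subgroups of locally compact abelian groups, so there is a continuous character $\psi$ with $\psi(0,a)=a$. Let $b(x)=\psi(x,0)$. Since
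$$(x,0)\oplus(y,0)=(x+y,0)\oplus(0,\sigma(x,y)),$$
we have $b(x)+b(y)-b(x+y)=\sigma(x,y)$.
\end{proof}

\section{Rigid theorems}

In this section, we extract continuous homomorphisms from Borel cocycles and from Borel characters.

\begin{theorem}[Rigid Theorem for cocycles]\label{cocycles}
Let $G$ be a connected TSI Polish group, $H$ a Polish group, and $\pi:H\to G$ a continuous homomorphism with countable kernel. Then the following are equivalent:
\begin{enumerate}
\item there is a Borel cocycle $\beta$ into $H$, on a comeager Borel set $C\subseteq G^\omega$, such that $\pi\circ\beta=\lambda$ on its domain; and
\item there is a continuous homomorphism $S:G\to H$ with $\pi\circ S=\mathrm{id}_G$.
\end{enumerate}
\end{theorem}

\begin{proof}
(2)$\Rightarrow$(1). Take $\beta=S\circ\lambda$.

(1)$\Rightarrow$(2). Put $N=c_0(G)$ and $V_i=\{g\in N:d_\infty(g,1_N)<2^{-i}\}$. By (F3), the set
$$C^*=\{x\in C:\forall^*h\in N\,(hx\in C)\}$$
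is Borel and comeager. For $x\in C^*$ and $a\in\ker(\pi)$, let
$$B^x_a=\{h\in N:hx\in C\wedge\beta(hx,x)=a\}.$$
Since $\lambda(hx,x)=1_G$ for $h\in N$, these countably many Borel sets have comeager union in $N$.

\begin{claim}
We may assume that, for some $i$, we have $\beta(gx,x)=1_H$ whenever $g\in V_i$ and $x,gx\in C$.
\end{claim}

\noindent\emph{Proof of Claim 1.}
Consider the Borel sets
$$A_i=\{x\in C:\forall^*g\in V_i\,(gx\in C\wedge\beta(gx,x)=1_H)\}.$$
Fix $x\in C^*$, and choose open sets $O_a\subseteq N$ that differ from $B^x_a$ by meager sets. Comeager many $h\in N$ lie in $B^x_a\cap O_a$ for some $a$. For such an $h$, pick $i$ with $V_ih\subseteq O_a$. For comeager many $g\in V_i$ we have $gh\in B^x_a$, and hence
$$\beta(ghx,hx)=\beta(ghx,x)\beta(hx,x)^{-1}=1_H.$$
So $hx\in A_i$. We have shown $\forall^*x\,\forall^*h\,(hx\in\bigcup_iA_i)$. Exchanging the quantifiers, we see that $\bigcup_iA_i$ is comeager.

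Thus some $A_i$ is comeager in a set $U\times G^{\omega\setminus m}$, where $U\subseteq G^m$ is nonempty and open. By the Kuratowski--Ulam theorem, there is an $s\in U$ such that
$$C'=\{z\in G^\omega:s^\smallfrown z\in A_i\}$$
is comeager. The map $\beta'(z,z')=\beta(s^\smallfrown z,s^\smallfrown z')$ is a Borel cocycle on $C'$ with $\pi\circ\beta'=\lambda$.

Suppose $g\in V_i$ and $z,gz\in C'$. Then $x=s^\smallfrown z$ and $y=s^\smallfrown gz$ lie in $A_i$, and $y=g'x$ for some $g'\in V_i$. The open set $V_i\cap V_ig'$ contains $g'$. For comeager many $h$ in it, the point $hx=(hg'^{-1})y$ lies in $C$ and satisfies $\beta(hx,x)=\beta(hx,y)=1_H$. Therefore $\beta'(gz,z)=\beta(y,x)=1_H$. Replace $C,\beta$ by $C',\beta'$.
\hfill\mbox{Claim 1.} $\Box$
\vskip 3mm

From now on, $C^*$ and $B^x_a$ refer to the new $C$ and $\beta$.

\begin{claim}
If $x\in C^*$, $g\in N$ and $gx\in C$, then $\beta(gx,x)=1_H$.
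\end{claim}

\noindent\emph{Proof of Claim 2.}
Let $h\in B^x_a$ and $h'\in B^x_{a'}$ with $d_\infty(h,h')<2^{-i}$. Then $h'h^{-1}\in V_i$, so Claim 1 gives $\beta(h'x,hx)=1_H$, and $a=a'$. Thus the sets $B^x_a$ are at mutual distance at least $2^{-i}$. Their union is dense, so their closures partition $N$ into clopen sets. Since $N$ is connected and $1_N\in B^x_{1_H}$, all the other $B^x_a$ are empty.
\hfill\mbox{Claim 2.} $\Box$
\vskip 3mm

Identify each $t\in G$ with a constant sequence. On the comeager set $C_t=C^*\cap t^{-1}C^*$, define $f_t(x)=\beta(tx,x)$. Let $g\in N$ and $x,gx\in C_t$. Since $tgt^{-1}\in N$, Claim 2 gives
$$f_t(gx)=\beta(tgx,tx)\beta(tx,x)\beta(x,gx)=f_t(x).$$
Any nonempty open subset of $G^\omega$ can be moved by $N$ to meet any other. So two disjoint open subsets of $H$ cannot both have nonmeager preimages under $f_t$. As $H$ is separable and metrizable, $f_t$ takes a constant value $S(t)$ on a comeager set.

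The graph of $S$ is Borel by (F3). Evaluating the identity
$$\beta(tt'x,x)=\beta(tt'x,t'x)\beta(t'x,x)$$
at a generic $x$, we get $S(tt')=S(t)S(t')$. By (F1) and (F2), $S$ is a continuous homomorphism. Finally, $\pi(S(t))=\lambda(tx,x)=t$.
\end{proof}

\begin{corollary}\label{no root}
Let $\ell\ge2$. No Borel cocycle $\beta$ into $\T$, on a comeager Borel subset of $\T^\omega$, satisfies $\ell\beta=\lambda$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{cocycles} to $\pi(t)=\ell t$. A continuous endomorphism of $\T$ is multiplication by an integer $m$, and $\ell m\ne1$.
\end{proof}

For characters, we allow a sequence to have several limits. Let $K$ be a zero-dimensional metrizable compactification of the discrete space $\omega$, and put
$$c_K=\{x\in\T^\omega:x\mbox{ extends to a continuous }\hat x:K\to\T\}.$$
For $K=\omega+1$, this is $c(\T)$. In general, $c_K$ is an injective continuous image of the Polish group $C(K,\T)$. So it is a Borel subgroup of $\T^\omega$, and $x\mapsto\hat x$ is Borel. For $\mu\in\Z[K]$ and $x\in c_K$, define
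$$\langle\mu,x\rangle=\sum_{p\in K}\mu(p)\hat x(p).$$
This is a Borel function of $(\mu,x)$.

The next statement is known from the duality theory of free abelian topological groups (cf.~\cite{Pe}). We give a proof by the accumulation argument of~\cite{DZ2}: many small contributions with disjoint supports would together leave a fixed neighborhood of $0$.

\begin{theorem}[Rigid Theorem for characters]\label{characters}
Every Borel homomorphism $\chi:c_K\to\T$ equals $\langle\mu,\cdot\rangle$ for a unique $\mu\in\Z[K]$.
\end{theorem}

\begin{proof}
Regard $\chi$ as a homomorphism on $C(K,\T)$. It is continuous by (F2). Fix $\delta>0$ such that $\|\chi(f)\|<1/2$ whenever $\sup_p\|f(p)\|\le\delta$. For each clopen $U\subseteq K$, there is an integer $m(U)$ with $\chi(t1_U)=m(U)t$ for all $t\in\T$. The function $m$ is finitely additive.

Let $U_1,\ldots,U_n$ be disjoint clopen sets with all $m(U_j)\ne0$, and put $v=\sum_j|m(U_j)|$. The function
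$$f=\sum_j\frac{\operatorname{sgn}m(U_j)}{2v}1_{U_j}$$
satisfies $\chi(f)=1/2$. So $n\le v<1/(2\delta)$.

Let $F$ be the set of points of $K$ all of whose neighborhoods contain a clopen set $U$ with $m(U)\ne0$. By the preceding bound, $F$ is finite. By compactness, $m$ vanishes on clopen sets disjoint from $F$. Hence there is a $\mu\in\Z[F]$ with $m(U)=\sum_{p\in U}\mu(p)$ for all clopen $U$. Then $\chi$ and $\langle\mu,\cdot\rangle$ agree on the locally constant functions, which are dense in $C(K,\T)$. Uniqueness holds because $m$ determines $\mu$.
\end{proof}

\section{Borel fields vs algebraically closed Borel fields}

In this section, we construct a field in which any choice of $\ell$-th roots divides $\lambda$ by $\ell$.

Fix $k$ and $\ell$ as in Theorem~\ref{field}. Put
$$X=\T^\omega,\quad E=E(\T),\quad A=\{a\in\T:\ell a=0\}.$$
Fix an injective homomorphism $e:A\to k^\times$ and a Borel linear order on $X$. Fix also a Borel map $r:E\to\T$ with $\ell r=\lambda$ and $r(x,x)=0$. For instance, divide the representative of $\lambda(x,y)$ in $[0,1)$ by $\ell$.

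Let $R=k(t_x:x\in X)$ be the field of rational functions in variables $t_x$. For $f\in R$, let $\supp(f)$ be the least finite $F\subseteq X$ with $f\in k(t_x:x\in F)$. We code $f$ by the increasing enumeration of its support and an element of a countable field $k(T_1,\ldots,T_n)$. This is an injective Borel presentation of $R$.

The group $A^X$ acts on $R$ by the $k$-automorphisms
$$\varepsilon\cdot t_x=e(\varepsilon(x))t_x.$$
This action preserves supports. Let $A_E$ be the subgroup of functions that are constant on each $E$-class, and let $R_0$ be its fixed field. Only finitely many scalings have to be tested to decide whether $f\in R_0$, so $R_0$ is a Borel subset of $R$.

Let $\Omega$ be the set of all cocycles $\beta:E\to\T$ with $\ell\beta=\lambda$, with no measurability required. The group $A^X$ acts on $\Omega$ by
$$(\varepsilon\cdot\beta)(x,y)=\beta(x,y)+\varepsilon(x)-\varepsilon(y),$$
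and every stabilizer equals $A_E$. For a finite $F\subseteq X$ and $x\in F$, let $m_F(x)$ be the least element of $F$ that is $E$-equivalent to $x$. Call $\beta\in\Omega$ \textit{normal on $F$} if
$$\forall x\in F\,\bigl(\beta(x,m_F(x))=r(x,m_F(x))\bigr).$$

\begin{lemma}\label{normal}
Let $F\subseteq X$ be finite. The following hold:
\begin{enumerate}
\item some $\beta\in\Omega$ is normal on $F$; and
\item if $\beta,\beta'$ are normal on $F$, then $\beta'=\varepsilon\cdot\beta$ for some $\varepsilon\in A^X$ that vanishes on $F$.
\end{enumerate}
In particular, $\Omega$ is nonempty and $A^X$ acts transitively on it.
\end{lemma}

\begin{proof}
Choose a representative of each $E$-class, and write $\bar x$ for the representative of the class of $x$. We can arrange that $\bar x=m_F(x)$ for $x\in F$. For (1), put $\beta(x,y)=r(x,\bar x)-r(y,\bar y)$. For (2), put $\varepsilon(x)=\beta'(x,\bar x)-\beta(x,\bar x)$. The last assertion is the case $F=\emptyset$.
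\end{proof}

\begin{definition}
Let $L$ be the ring, under pointwise operations, of all maps $\varphi:\Omega\to R$ such that
$$\varphi(\varepsilon\cdot\beta)=\varepsilon\cdot\varphi(\beta)\quad(\forall\varepsilon\in A^X,\ \beta\in\Omega).$$
\end{definition}

\begin{lemma}\label{rational}
$L$ is a purely transcendental field extension of $k$ of transcendence degree $2^{\aleph_0}$.
\end{lemma}

\begin{proof}
By transitivity, evaluation at any $\beta\in\Omega$ is an isomorphism of $L$ onto $R_0$. Choose representatives $\bar x$ of the $E$-classes. The elements $t_x$ with $x=\bar x$ and $t_x/t_{\bar x}$ with $x\ne\bar x$ are algebraically independent generators of $R$. The group $A_E$ fixes the generators of the second kind, and multiplies those of the first kind independently by $\ell$-th roots of unity. So $R_0$ is generated by the $\ell$-th powers of the generators of the first kind, together with the generators of the second kind.
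\end{proof}

For $x\in X$, and for $xEy$ and $u\in\T$ with $\ell u=\lambda(x,y)$, define $a_x,b_{x,y,u}\in L$ by
$$a_x(\beta)=t_x^\ell,\qquad b_{x,y,u}(\beta)=e(\beta(x,y)-u)\,t_x/t_y.$$
Both maps are equivariant, and
\begin{equation}\label{identities}
b_{x,y,u}^\ell=a_x/a_y,\qquad b_{x,y,u}\,b_{y,z,v}=b_{x,z,u+v}.
\end{equation}
For fixed $xEy$, the $\ell$ possible values of $u$ give $\ell$ distinct elements $b_{x,y,u}$. So these are all the $\ell$-th roots of $a_x/a_y$, in any extension of $L$.

\begin{lemma}\label{presentation}
$L$ has an injective Borel presentation in which the maps $x\mapsto a_x$ and $(x,y,u)\mapsto b_{x,y,u}$ are Borel.
\end{lemma}

\begin{proof}
For $\varphi\in L$, the set $\supp(\varphi)=\supp(\varphi(\beta))$ does not depend on $\beta$. For a finite $F\supseteq\supp(\varphi)$, put $\varphi[F]=\varphi(\beta)$, where $\beta$ is normal on $F$. This is well defined by Lemma~\ref{normal}. Since each evaluation map is a bijection onto $R_0$, the map
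$$\varphi\mapsto\varphi[\supp(\varphi)]$$
is a support-preserving bijection of $L$ onto $R_0$. We use it to make $L$ a standard Borel space.

Let $F=\supp(\varphi)\subseteq F'$, and let $\beta$ be normal on $F'$. For $x\in F$, the cocycle identity gives
$$\beta(x,m_F(x))=r(x,m_{F'}(x))-r(m_F(x),m_{F'}(x)).$$
Define $\varepsilon\in A^X$ to be $0$ outside $F$, and for $x\in F$ put
$$\varepsilon(x)=r(x,m_F(x))-r(x,m_{F'}(x))+r(m_F(x),m_{F'}(x)).$$
Then $\varepsilon(m_F(x))=0$, and $\varepsilon\cdot\beta$ is normal on $F$. Hence $\varphi[F']=(-\varepsilon)\cdot\varphi[F]$. This formula shows that $\varphi[F']$ is a Borel function of $(\varphi,F')$.

Given $\varphi_1,\varphi_2,\varphi_3\in L$, let $F'$ be the union of their supports. Then
$$\varphi_1+\varphi_2=\varphi_3\iff\varphi_1[F']+\varphi_2[F']=\varphi_3[F'],$$
and likewise for products. So the field operations of $L$ are Borel.

The code of $a_x$ is $t_x^\ell$. The code of $b_{x,y,u}$ is $e(w-u)t_x/t_y$, where $w=r(x,y)$ if $y\le x$, and $w=-r(y,x)$ otherwise. Both depend on their parameters in a Borel way.
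\end{proof}

\begin{proof}[Proof of Theorem~\ref{field}]
We use the presentation of $L$ from Lemma~\ref{presentation}. Suppose $j:L\to Z/{\approx}$ is a Borel embedding into a Borel field in which every element is an $\ell$-th power. The set
$$\{(x,z)\in X\times Z:[z]^\ell=j(a_x)\}$$
is analytic and has nonempty sections. By (F4), there are a comeager Borel $C\subseteq X$ and a Borel $s:C\to Z$ with $[s(x)]^\ell=j(a_x)$.

Let $x,y\in C$ with $xEy$. Then $[s(x)]/[s(y)]$ is an $\ell$-th root of $j(a_x/a_y)$. So there is a unique $u\in\T$ such that
$$\ell u=\lambda(x,y)\quad\mbox{and}\quad[s(x)]=j(b_{x,y,u})\,[s(y)].$$
Denote it by $\beta(x,y)$. The graph of $\beta$ is analytic, so $\beta$ is Borel. By~\eqref{identities} and uniqueness, $\beta$ is a cocycle on $C$. This contradicts Corollary~\ref{no root}.

For the last assertion, take $\ell=2$ and $k$ the prime field if the characteristic is not $2$. In characteristic $2$, take $\ell=3$ and $k=\mathbb F_4$.
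\end{proof}

\section{Structures with prescribed Borel dimension}

In this section, we build a structure whose Borel presentations correspond to characters of $c_K$.

Let $X=\T^\omega$, let $K$ be as in Section 3, and put $P=K\setminus\omega$. Fix a standard Borel abelian group $\Gamma$ and a Borel homomorphism $\theta:\Gamma\to\Z[P]$. Let $W$ be the disjoint union of $\T$, $X$ and $\Gamma$, and let $(O_n)$ be a sequence of Borel sets that separates the points of $W$.

\begin{definition}
For $\mu\in\Z[P]$, the structure $\M_\mu$ has the sorts $\omega$, $\T$, $X$, $\Gamma$, $Q=X\times\T$, and a second copy $Y$ of $\Gamma$. Its basic relations and functions are:
\begin{enumerate}
\item[(i)] the order of $\omega$, and the relation $\{(w,n)\in W\times\omega:w\in O_n\}$;
\item[(ii)] the addition of $Q$, the projection $Q\to X$, and the map $a\mapsto(0,a)$ from $\T$ to $Q$;
\item[(iii)] the translation action $\Gamma\times Y\to Y$; and
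\item[(iv)] the relation $D_\mu\subseteq Y\times Q$ given by
$$D_\mu(y,(x,a))\iff x\in c_K\wedge a=\langle\mu+\theta(y),x\rangle.$$
\end{enumerate}
\end{definition}

Each $\M_\mu$ is an injective Borel presentation in a finite language. For $\gamma\in\Gamma$ and an arbitrary homomorphism $h:X\to\T$, let $\Phi_{h,\gamma}$ be the permutation of the universe that fixes $\omega\cup W$ pointwise and acts on $Q$ and $Y$ by
$$(x,a)\mapsto(x,a+h(x)),\qquad y\mapsto y+\gamma.$$

\begin{lemma}\label{isomorphisms}
The isomorphisms from $\M_\mu$ to $\M_\nu$ are exactly the maps $\Phi_{h,\gamma}$ such that
\begin{equation}\label{condition}
h\upharpoonright c_K=\langle\nu-\mu+\theta(\gamma),\cdot\rangle.
\end{equation}
In particular, $\M_\mu$ and $\M_\nu$ are always isomorphic, and they are Borel isomorphic iff $\mu-\nu\in\theta(\Gamma)$.
\end{lemma}

\begin{proof}
By (i), an isomorphism fixes $\omega\cup W$ pointwise. By (ii) and (iii), it is then of the form $\Phi_{h,\gamma}$. Conversely, every $\Phi_{h,\gamma}$ preserves (i)--(iii), and it carries $D_\mu$ onto $D_\nu$ iff~\eqref{condition} holds.

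Since $\T$ is divisible, $\langle\nu-\mu,\cdot\rangle$ extends to a homomorphism $h$ on $X$. Then $\Phi_{h,0}$ is an isomorphism.

If $\mu-\nu=\theta(\gamma)$, then $\Phi_{0,\gamma}$ is a Borel isomorphism. Conversely, let $\Phi_{h,\gamma}$ be a Borel isomorphism. Then $h$ is Borel, hence continuous. Since $\nu-\mu+\theta(\gamma)$ is supported on $P$, condition~\eqref{condition} shows that $h$ vanishes on finitely supported sequences. These are dense in $X$, so $h=0$. By the uniqueness in Theorem~\ref{characters}, $\mu-\nu=\theta(\gamma)$.
\end{proof}

It remains to show that there are no other presentations.

\begin{lemma}\label{exhaust}
Let $\rho:Z\to\M_0$ be a chart of a Borel presentation of $\M_0$. Then there are a $\mu\in\Z[P]$ and an isomorphism $\Phi_{h,0}:\M_0\to\M_\mu$ such that $\Phi_{h,0}\circ\rho$ is a Borel function.
\end{lemma}

\begin{proof}
The preimage of each sort and of each point is Borel. So $\rho^{-1}(O_n)$ is Borel for every $n$, being a section of a Borel relation. The sets $O_n$ separate points, so $\rho$ restricted to $\rho^{-1}(\omega\cup W)$ has a Borel graph and is a Borel function.

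Fix $z_0\in Z$ such that $\rho(z_0)$ is the zero of $Y$. A point $z\in\rho^{-1}(Y)$ is sent to the copy of $\gamma$ iff $\gamma$ moves $\rho(z_0)$ to $\rho(z)$. This is an analytic condition on $(z,\gamma)$. By (F1), $\rho$ is Borel on $\rho^{-1}(Y)$.

On $Z_Q=\rho^{-1}(Q)$, write $\rho(z)=(\xi(z),\alpha(z))$. The projection $Q\to X$ is in the language, so $\xi$ has an analytic graph and is Borel. The function $\alpha$ need not be Borel. However, on the Borel set of triples with $\xi(z_1)+\xi(z_2)=\xi(z_3)$, the function
$$\Delta(z_1,z_2,z_3)=\alpha(z_3)-\alpha(z_1)-\alpha(z_2)$$
is Borel. Indeed, it takes the value $a$ iff $\rho(z_1)+\rho(z_2)+(0,a)=\rho(z_3)$, which is an analytic condition by (ii).

Call a function $g:X\to\T$ \textit{admissible} if $\alpha_g=\alpha+g\circ\xi$ is Borel on $Z_Q$. Adding a Borel function to $g$ preserves admissibility.

\setcounter{claim}{0}
\begin{claim}
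There is an admissible function $g$ with $g(0)=0$.
\end{claim}

\noindent\emph{Proof of Claim 1.}
By (F4), there are a comeager Borel $C\subseteq X$ and a Borel $s:C\to Z_Q$ with $\xi(s(x))=x$. For each $x\in X$, the set $C\cap(x-C)$ is comeager. By (F5), there are Borel maps $p,q:X\to C$ with $p(x)+q(x)=x$. Put
$$g(x)=-\alpha(s(p(x)))-\alpha(s(q(x))).$$
For $z\in Z_Q$ and $x=\xi(z)$, we have $\alpha_g(z)=\Delta(s(p(x)),s(q(x)),z)$. So $g$ is admissible. Now subtract the constant $g(0)$.
\hfill\mbox{Claim 1.} $\Box$
\vskip 3mm

\begin{claim}
There is an admissible homomorphism $h$.
\end{claim}

\noindent\emph{Proof of Claim 2.}
Let $g$ be as in Claim 1. If $\xi$ sends $z_1,z_2,z_3$ to $x,x',x+x'$, then
$$g(x)+g(x')-g(x+x')=\alpha_g(z_1)+\alpha_g(z_2)-\alpha_g(z_3)+\Delta(z_1,z_2,z_3).$$
So the left side, as a function of $(x,x')$, has an analytic graph and is Borel. By Lemma~\ref{mackey}, $h=g-b$ is a homomorphism for some Borel $b$.
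\hfill\mbox{Claim 2.} $\Box$
\vskip 3mm

Note that $D_0(\rho(z_0),\rho(z))$ holds iff $\xi(z)\in c_K$ and $\alpha(z)=0$. Hence, for $x\in c_K$,
$$h(x)=a\iff\exists z\in Z_Q\,\bigl(\xi(z)=x\wedge D_0(\rho(z_0),\rho(z))\wedge\alpha_h(z)=a\bigr).$$
So $h\upharpoonright c_K$ is Borel. By Theorem~\ref{characters}, it equals $\langle\mu'+\mu,\cdot\rangle$ with $\mu'\in\Z[\omega]$ and $\mu\in\Z[P]$. Subtract from $h$ the continuous character $x\mapsto\sum_n\mu'(n)x(n)$ of $X$. The new $h$ is an admissible homomorphism with $h\upharpoonright c_K=\langle\mu,\cdot\rangle$.

By Lemma~\ref{isomorphisms}, $\Phi_{h,0}$ is an isomorphism from $\M_0$ to $\M_\mu$. The map $\Phi_{h,0}\circ\rho$ equals $(\xi,\alpha_h)$ on $Z_Q$ and equals $\rho$ elsewhere, so it is Borel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classification}]
Let $K=2^{<\omega}\cup2^\omega$ be the end compactification of the binary tree, with $2^{<\omega}$ identified with $\omega$. Then $P=2^\omega$. Choose a Borel map from $\omega^\omega$ to $\Z[P]$ with range $\Lambda$, and extend it to a homomorphism $\theta$ on $\Gamma=\Z[\omega^\omega]$. Then $\theta$ is Borel and $\theta(\Gamma)=\Lambda$. Let $\M$ be the abstract structure $\M_0$. Clause (1) follows from Lemma~\ref{exhaust}, and the rest from Lemma~\ref{isomorphisms}.
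\end{proof}

\begin{proof}[Proof of Theorem~\ref{dimension}]
The Borel dimension of the structure in Theorem~\ref{classification} is the index of $\Lambda$. The subgroup $\{\mu:\sum_p\mu(p)\in n\Z\}$ has index $n$ for $n\ge1$, and index $\aleph_0$ for $n=0$. The trivial subgroup has index $2^{\aleph_0}$.

For $\aleph_1$, regard the points of $2^\omega$ as binary relations on $\omega$. Put $p\equiv q$ if $p$ and $q$ are isomorphic, or if neither is a well-order. This analytic equivalence relation has exactly $\aleph_1$ classes. The differences $p-q$ with $p\equiv q$ generate an analytic subgroup $\Lambda$, and $\Z[2^\omega]/\Lambda\cong\Z[2^\omega/{\equiv}]$ has cardinality $\aleph_1$.
\end{proof}

For the countable values, the original group $c(\T)$ is enough. Indeed, take $K=\omega+1$, $\Gamma=\Z$, and let $\theta$ be multiplication by $n$.

\begin{proof}[Proof of Theorem~\ref{constant}]
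As above, fix a Borel homomorphism $\theta_1:\Gamma_1\to\Z[P]$ whose range has index $\kappa$. Put $\Gamma=\Gamma_1\times\Z[P]$ and $\theta(\gamma_1,\gamma_2)=\theta_1(\gamma_1)+\gamma_2$. Let $\mathcal N_\mu$ be $\M_\mu$ with one more sort $Y'$, a copy of $\Z[P]$, and with the projection $Y\to Y'$ added to the language. Let $o$ be the zero of $Y'$.

Each $\Phi_{h,\gamma}$ extends uniquely to $Y'$, as translation by $\gamma_2$. A chart that is Borel over $Y$ is also Borel over $Y'$, by (F1). The maps $\Phi_{h,0}$ fix $o$. So, by Lemma~\ref{exhaust}, the $\mathcal N_\mu$ exhaust the Borel presentations of $\mathcal N_0$ up to Borel isomorphism, and the $(\mathcal N_\mu,o)$ exhaust those of $(\mathcal N_0,o)$.

Since $\theta$ is onto, $\mathcal N_0$ has Borel dimension $1$. An isomorphism fixes $o$ iff $\gamma_2=0$. By the proof of Lemma~\ref{isomorphisms}, $(\mathcal N_\mu,o)$ and $(\mathcal N_\nu,o)$ are Borel isomorphic iff $\mu-\nu\in\theta_1(\Gamma_1)$. So $(\mathcal N_0,o)$ has Borel dimension $\kappa$.
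\end{proof}

\section{A gap between $\aleph_1$ and $2^{\aleph_0}$}

In this section, we show that consistently no further dimensions occur. We use the standard isomorphism-of-names argument; see~\cite{Ku} for the facts on forcing.

\begin{proof}[Proof of Theorem~\ref{gap}]
Force with the finite partial functions from $\kappa$ to $2$. Cardinals are preserved, and $2^{\aleph_0}=\kappa$ in the extension. Borel presentations are coded by reals, so every Borel dimension is at most $\kappa$.

Suppose a condition $p$ forces that $\dot r$ codes a presentation of a structure of Borel dimension at least $\aleph_2$. Choose names $\dot x_\alpha$, for $\alpha<\omega_2$, which $p$ forces to code presentations of this structure, no two of them Borel isomorphic. We may assume that all these names are nice names for reals. Let $S_\alpha\subseteq\kappa$ be a countable set supporting $p$, $\dot r$ and $\dot x_\alpha$.

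By CH, we may assume that the $S_\alpha$ form a $\Delta$-system with root $S$, and that all the sets $S_\alpha\setminus S$ have the same size. The root supports $p$ and $\dot r$. There are only $\aleph_1$ nice names for reals over a given countable support. So, after renumbering, there is a bijection $S_0\to S_1$ that fixes $S$ pointwise and carries $\dot x_0$ to $\dot x_1$.

For $\eta<\kappa$, choose injections $\sigma_\eta:S_0\to\kappa$ that fix $S$ pointwise, such that the sets $\sigma_\eta(S_0\setminus S)$ are pairwise disjoint. Put $\dot y_\eta=\sigma_\eta(\dot x_0)$. For $\eta\ne\eta'$, some permutation of $\kappa$ fixes $S$ pointwise and carries $(\dot x_0,\dot x_1)$ to $(\dot y_\eta,\dot y_{\eta'})$. It fixes $p$ and $\dot r$. Therefore $p$ forces that the $\dot y_\eta$ code $\kappa$ presentations of the same structure, no two of them Borel isomorphic.
\end{proof}

Our results leave the following open.

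\begin{question}
Is it consistent that some Borel dimension lies strictly between $\aleph_1$ and $2^{\aleph_0}$?
\end{question}

\end{document}
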